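\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bm}{\overline{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\fine}{\hfill$\blacklozenge$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global regularity of Hall-magnetohydrodynamics with a strong mean field for large periodic data.}
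\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional Hall-MHD equations, with ordinary viscosity and resistivity, are globally well posed on any torus for data and forces of any prescribed size, provided the mean magnetic field lies outside finitely many cylinders. No non-resonance condition is imposed. Along the axes of these cylinders, uniform regularity in the strong field limit is equivalent to regularity of an associated $2\frac12$-dimensional flow. The proof rests on a product law for resonant waves which gains three halves of a derivative, up to a logarithm.
\end{abstract}

\section{Introduction}

Hall-magnetohydrodynamics describes a plasma at scales comparable to the ion inertial length, where the magnetic field follows the electrons rather than the bulk flow. It is a standard model for magnetic reconnection and for the solar wind (see \cite{ADFL}, \cite{Galtier}). Taking the ion inertial length as the unit of length, the equations read
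\begin{equation}\label{eq:hall}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u-(\curl B)\times B-\nu\Delta u+\nabla p=f^1,\\[1mm]
\partial_t B-\curl(u\times B)+\curl\big((\curl B)\times B\big)-\eta\Delta B=f^2,\\[1mm]
\dive u=\dive B=0 .
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $B$ is the magnetic field and $\nu,\eta>0$. The space variable belongs to a torus $\T^3=\R^3/\mathcal P$, where $\mathcal P$ is an arbitrary lattice whose elements we call periods.

The forces will have zero mean, so the means of $u$ and $B$ are conserved. The first is removed by a change of frame. The second is a parameter $\Bm\in\R^3$ of the problem, and in many plasmas it is much larger than the fluctuation $b=B-\Bm$. In the unknown $U=(u,b)$ the system becomes
\begin{equation}\tag{H}\label{H}
\partial_tU+Q(U,U)-DU-L_{\Bm}U=f,\qquad U|_{t=0}=U_0,
\end{equation}
where, with $\mathbb P$ the Leray projector acting on both components,
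\begin{align*}
Q(U,U')&=\mathbb P\big(u\cdot\nabla u'-b\cdot\nabla b',\ u\cdot\nabla b'-b\cdot\nabla u'+\curl((\curl b')\times b)\big),\\
DU&=(\nu\Delta u,\ \eta\Delta b),\qquad L_{\Bm}U=\big(\Bm\cdot\nabla b,\ \Bm\cdot\nabla(u-\curl b)\big).
\end{align*}
The operator $L_{\Bm}$ is skew-symmetric. It generates the whistler and ion-cyclotron waves.

The Hall term contains as many derivatives as the resistivity, and its scaling leaves $\dot H^{3/2}$ invariant. The energy is therefore three halves of a derivative short of controlling the solution, against one half for the Navier--Stokes equations. Global regularity for large data is open even for $2\frac12$-dimensional flows, which have three components and depend on two variables.

Let us review what is known. Global weak solutions were constructed by M.~Acheritogaray, P.~Degond, A.~Frouvelle and J.-G.~Liu \cite{ADFL}. Local strong solutions, and global ones for small data, are due to D.~Chae, P.~Degond and J.-G.~Liu \cite{CDL}, and to R.~Danchin and J.~Tan \cite{DT} in critical spaces. D.~Chae and J.~Wolf \cite{CW} proved partial regularity for $2\frac12$-dimensional flows. The large global solutions known to us rely on a symmetry \cite{FHN} or on a special structure which makes the nonlinearity small \cite{LYZ}. The dispersion due to a uniform field was used by I.-J.~Jeong and S.-J.~Oh \cite{JO} to obtain local well-posedness of electron MHD without resistivity. Without the Hall term, the stabilizing effect of a strong field in the whole space goes back to C.~Bardos, C.~Sulem and P.-L.~Sulem \cite{BSS}.

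On a torus waves do not escape, and they interact through resonances. For rotating fluids A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN} showed that the resonant interactions are sparse enough to give global regularity. M.~Paicu \cite{Paicu} and S.~Scrobogna \cite{Scr} carried this over to rotating and to rotating stratified fluids without vertical viscosity. Our starting point is the idea of \cite[Section 8.2]{Scr}: the resonance relation is algebraic, its fibres are finite, and so the limit bilinear form obeys the product laws of a lower dimension. In that form the idea gains one half of a derivative. Sharper counts on arithmetic tori were obtained by N.~Kishimoto and T.~Yoneda \cite{KY} for rotating fluids. J.~Li, Y.~Li and H.-Y.~Sun \cite{LLS} did so for odd viscosity, whose dispersion relation is the high-frequency limit of the whistler one. These counts still lose a positive power of the frequency, which the Hall term does not allow.

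In this paper we remove that loss for the waves of \eqref{H}, and we deduce that a strong mean field prevents blow-up. To our knowledge this is the first global regularity result for \eqref{eq:hall} on a torus which covers arbitrary large fluctuations.

\subsection{Notation and function spaces.}

Let $\Gamma=\{k\neq0:\ k\cdot z\in2\pi\mathbb Z\text{ for all }z\in\mathcal P\}$. The torus carries its normalized measure. We denote by $H^s$ the space of pairs of real, divergence-free vector fields with zero mean, with the norm
\[
\|U\|_s^2=\sum_{k\in\Gamma}|k|^{2s}|\widehat U_k|^2 .
\]
The Poincar\'e inequality $\|U\|_s\leqslant C\|U\|_{s'}$, $s\leqslant s'$, is used without comment. We set $\kappa=\min(\nu,\eta)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\T^3,\nu,\eta$. In particular they never depend on $\Bm$.

\subsection{Results.}

We begin with the local theory. It is essentially contained in \cite{CDL}, and the proof is recalled in Section \ref{sec:est}.

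\begin{theorem}\label{thm:local}
Let $U_0\in H^3$ and $f\in L^\infty(\R_+;H^2)$. System \eqref{H} has a maximal solution
\[
U\in\mathcal C([0,T^\star);H^3)\cap L^2_{\rm loc}([0,T^\star);H^4),
\]
which is unique among solutions locally in $L^\infty(H^3)\cap L^2(H^4)$. It satisfies
\begin{align}
\ddt\|U\|_0^2+\kappa\|U\|_1^2&\leqslant C\|f\|_2^2,\label{eq:L2}\\
\ddt\|U\|_s^2+\kappa\|U\|_{s+1}^2&\leqslant C\|U\|_2^4\|U\|_s^2+C\|f\|_2^2,\qquad s=2,3.\label{eq:Hs}
\end{align}
If $T^\star<\infty$, then $\|U(t)\|_2$ is unbounded on $[0,T^\star)$. There is $\varepsilon_0>0$, independent of $\Bm$, such that if $f=0$ and $\|U_0\|_2\leqslant\varepsilon_0$, then $T^\star=\infty$ and $\|U(t)\|_3$ is nonincreasing.
\end{theorem}

A field parallel to a period $z$ does not act on flows which are invariant along $z$. We therefore keep $\Bm$ away from the axes spanned by short periods.

\begin{definition}
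The vector $\Bm$ satisfies condition $(\mathcal T_K)$ if $\operatorname{dist}(\Bm,\R z)\geqslant K$ for every period $z$ with $0<|z|\leqslant K$.
\end{definition}

This condition removes finitely many cylinders of radius $K$ from $\R^3$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\T^3$ be any torus and $\nu,\eta>0$. For every $R>0$ there are $K,M>0$ with the following property. If $\Bm$ satisfies $(\mathcal T_K)$ and
\[
\|U_0\|_3\leqslant R,\qquad\|f\|_{L^\infty(\R_+;H^2)}\leqslant R,
\]
then the solution of \eqref{H} is global and $\sup_{t\geqslant0}\|U(t)\|_3\leqslant M$.
\end{theorem}

Thus a sufficiently strong field prevents blow-up in all directions but finitely many. In each of the remaining directions, a tilt by an angle of order $K/|\Bm|$ suffices. For $2\frac12$-dimensional flows no direction in the plane is excluded.

\begin{cor}\label{cor:2D}
Consider \eqref{H} for data and forces depending only on $x_h=(x_1,x_2)$, which ranges over an arbitrary two-dimensional torus. For every $R>0$ there is $K>0$ such that the conclusion of Theorem \ref{thm:main} holds whenever $|\Bm_h|\geqslant K$.
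\end{cor}

We can also describe what happens on the axes. Let $e$ be a unit vector parallel to a period, and let $\Pi_e$ be the average along the closed lines of direction $e$. The solution of \eqref{H} with $\Bm=Ae$ and datum $\Pi_eU_0$ is $2\frac12$-dimensional and does not depend on $A$.

\begin{theorem}\label{thm:axis}
Let $f=0$ and $U_0\in H^3$, and let $U^A$ be the solution of \eqref{H} with $\Bm=Ae$. The following are equivalent.
\begin{enumerate}
\item[(a)] The solution with datum $\Pi_eU_0$ is global and bounded in $H^3$.
\item[(b)] There is $A_0$ such that $U^A$ is global for $|A|\geqslant A_0$, and $\sup_{|A|\geqslant A_0}\sup_{t\geqslant0}\|U^A(t)\|_3<\infty$.
\end{enumerate}
In that case the limit system \eqref{S} below, with $\W=e^\perp$, $B'=0$, $g=0$ and datum $U_0$, has a unique global solution $V$, and
\[
\lim_{|A|\to\infty}\ \sup_{t\geqslant0}\big\|U^A(t)-e^{tL_{Ae}}V(t)\big\|_2=0 .
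\]
\end{theorem}

\begin{rem}
Condition (a) holds if $\|\Pi_eU_0\|_2\leqslant\varepsilon_0$. It also holds if $\Pi_eb_0=0$, since the averaged flow then solves the two-dimensional Navier--Stokes equations with a passive third component. In both cases $U_0-\Pi_eU_0$ is arbitrary. We do not decide whether (a) always holds. The constants $K$ and $A_0$ come from a compactness argument and are not explicit.\fine
\end{rem}

The frequencies of $L_{\Bm}$ at the wave vector $k$ are $\sigma\,\Bm\cdot k$, where $\sigma$ is one of the four real roots of
\begin{equation}\label{eq:disp}
(\sigma^{-1}-\sigma)^2=|k|^2 .
\end{equation}
Roots with $|\sigma|>1$ correspond to whistler waves, and roots with $|\sigma|<1$ to ion-cyclotron waves.

\begin{definition}
For a unit vector $e$, the resonant set $\mathcal K_e$ consists of the triples $(k_1,k_2,k_3)\in(\R^3)^3$ such that $k_i\cdot e\neq0$ for each $i$ and
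\[
k_1+k_2+k_3=0,\qquad(\sigma_1k_1+\sigma_2k_2+\sigma_3k_3)\cdot e=0
\]
for some roots $\sigma_i$ of \eqref{eq:disp} associated with the $k_i$.
\end{definition}

Every choice of wave vectors and roots satisfies the last equation along a great circle of directions. A statement as uniform in $\Bm$ as Theorem \ref{thm:main} therefore has to deal with resonances. They are controlled by the following product law.

\begin{theorem}\label{thm:product}
There is an absolute constant $C$ with the following property. Let $x,y,z$ be nonnegative square-summable families indexed by $\R^3$, and suppose that $x$ has at most $J\geqslant2$ nonzero terms. Then, for every $e$,
\[
\sum_{(k_1,k_2,k_3)\in\mathcal K_e}x_{k_1}y_{k_2}z_{k_3}\leqslant C\sqrt{\log J}\ \|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\]
\end{theorem}

For $x$ supported in $\Gamma\cap\{|k|\leqslant N\}$, the unrestricted convolution costs $N^{3/2}$, the fibre argument of \cite{BMN}, \cite{Paicu}, \cite{Scr} costs $N$, and Theorem \ref{thm:product} costs $\sqrt{\log N}$. The new step is to pass from the intersection of one resonant surface with a line to the intersection of many resonant surfaces with each other. We show that the resonance relation contains no large Cartesian product, and then apply an incidence theorem of J.~Tidor and H.-H.~H.~Yu \cite{TY}. The use of incidence geometry to count resonances follows J.~Bourgain and C.~Demeter \cite{BD} and S.~Herr and B.~Kwak \cite{HK}, who treat the Schr\"odinger equation.

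The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prel} states the two geometric results that we borrow.
\item Section \ref{sec:filter} diagonalizes $L_{\Bm}$, defines the limit system and splits it into slow and fast parts.
\item Section \ref{sec:limit} passes to the limit along an arbitrary sequence of strong fields.
\item Section \ref{sec:prop} bounds the solutions of the limit system in $H^3$.
\item Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:axis} and Corollary \ref{cor:2D}.
\item Section \ref{sec:est} contains the trilinear estimates, and in particular the proof of Theorem \ref{thm:product}. It does not use Sections \ref{sec:limit}--\ref{sec:proofs}.
\end{itemize}

\section{Preliminaries.}\label{sec:prel}

The first result is a standard consequence of the B\'ezout inequality (see \cite{Heintz}).

\begin{prop}\label{prop:bezout}
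The common zero set in $\C^n$ of any family of polynomials of degree at most $d$ has at most $d^n$ irreducible components.
\end{prop}

The second is the case of bipartite graphs in $\R^3$ of \cite[Theorem 1.6]{TY}.

\begin{prop}\label{prop:TY}
Let $G\subset\R^3\times\R^3$ be semialgebraic and let $m\geqslant1$. Suppose that $G$ contains no product of two sets with $m$ elements each. Then there is $C=C(G,m)$ such that
\[
\#\big(G\cap(P\times P')\big)\leqslant CN^{3/2}
\]
for all $P,P'\subset\R^3$ with at most $N$ elements.
\end{prop}

The bound $N^{3/2+\epsilon}$ was proved earlier in \cite{FPSSZ}. Our limit system turns out to be critical for the energy, so we need the version without $\epsilon$.

\section{The filtering operator $L_{\Bm}$.}\label{sec:filter}

A \emph{mode} is a pair $p=(k,\sigma)$ with $k\in\Gamma$ and $\sigma$ a root of \eqref{eq:disp}. Put $\lambda=\sigma^{-1}-\sigma=\pm|k|$. Choose unit vectors $h_{k,\lambda}\in\C^3$ with
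\[
ik\times h_{k,\lambda}=\lambda h_{k,\lambda},\qquad h_{-k,\lambda}=\overline{h_{k,\lambda}},
\]
and set
\[
E_p=\frac{(h_{k,\lambda},\ \sigma h_{k,\lambda})}{\sqrt{1+\sigma^2}}\ e^{ik\cdot x}.
\]
The two roots with the same $\lambda$ have product $-1$. Hence the $E_p$ form an orthonormal basis of the complexification of $H^0$. Since $1-\lambda\sigma=\sigma^2$, we have
\begin{equation}\label{eq:eigen}
L_{\Bm}E_p=i\sigma(\Bm\cdot k)E_p .
\end{equation}
The basis does not depend on $\Bm$. The groups $e^{tL_{\Bm}}$ therefore commute with each other, and they are isometries of every $H^s$.

We write $V=\sum_pa_pE_p$. For real $V$ we have $a_{(-k,\sigma)}=\overline{a_{(k,\sigma)}}$. A \emph{triad} is a triple of modes $p_i=(k_i,\sigma_i)$ with $k_1+k_2+k_3=0$. Its coefficient, defined without complex conjugation, is
\[
q(p_1,p_2,p_3)=\int_{\T^3}Q(E_{p_1},E_{p_2})\cdot E_{p_3}\,\mathrm dx .
\]

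\begin{lemma}\label{lem:q}
For every triad,
\begin{equation}\label{eq:anti}
q(p_1,p_2,p_3)=-q(p_1,p_3,p_2),\qquad|q(p_1,p_2,p_3)|\leqslant C|k_2||k_3| .
\end{equation}
If moreover $\sigma_1=\sigma_2$, then
\begin{equation}\label{eq:beltrami}
q(p_1,p_2,p_3)+q(p_2,p_1,p_3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int Q(U,U')\cdot U''$ equals
\[
\int(u\cdot\nabla u')\cdot u''+(u\cdot\nabla b')\cdot b''-(b\cdot\nabla b')\cdot u''-(b\cdot\nabla u')\cdot b''+\big((\curl b')\times b\big)\cdot\curl b'' .
\]
This is antisymmetric in $(U',U'')$, and \eqref{eq:anti} follows. Next,
\[
Q(U,U)=\mathbb P\big((\curl u)\times u-(\curl b)\times b,\ \curl((\curl b-u)\times b)\big).
\]
If $\sigma_1=\sigma_2$, every combination $U=c_1E_{p_1}+c_2E_{p_2}$ satisfies $b=\sigma_1u$ and $\curl u=\lambda_1u$. Hence $Q(U,U)=0$, and the coefficient of $c_1c_2$ gives \eqref{eq:beltrami}.
\end{proof}

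The components of a strong field may grow at different rates. For this reason the limit system depends on a linear subspace $\W\subsetneq\R^3$, which will consist of the directions in which the field stays bounded.

A mode is \emph{slow} if $k\in\W$ and \emph{fast} otherwise. We denote by $\Pi$ the projection onto the slow modes. A triad is \emph{resonant} if $\sigma_1k_1+\sigma_2k_2+\sigma_3k_3\in\W$. Let $Q_\W$ be the bilinear form whose coefficient is $q$ on resonant triads and zero on the others. Let
\[
D_\W E_p=DE_p\quad\text{for slow }p,\qquad D_\W E_p=-|k|^2\,\frac{\nu+\eta\sigma^2}{1+\sigma^2}\,E_p\quad\text{for fast }p .
\]
This operator commutes with $\Pi$ and $\Delta$, and it satisfies $\int D_\W V\cdot V\leqslant-\kappa\|V\|_1^2$. Given $B'\in\W$ and $g\in L^\infty(0,T;H^2)$, the limit system is
\begin{equation}\tag{S}\label{S}
\partial_tV+Q_\W(V,V)-D_\W V-L_{B'}V=g .
\end{equation}
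Its solutions are always taken in $\mathcal C([0,T];H^2)\cap L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$.

\subsection{The splitting into slow and fast modes.}

The next lemma is the counterpart for \eqref{H} of the splitting used in \cite{BMN} and \cite{Scr}. The decoupling of the slow modes is also familiar in Hall wave turbulence \cite{Galtier}. Let $\mathcal R$ be the set of resonant triads made of three fast modes.

\begin{lemma}\label{lem:split}
Let $V=\sum a_pE_p\in H^4$ and $\tV=V-\Pi V$.
\begin{enumerate}
\item[(i)] $\Pi Q_\W(V,V)=Q(\Pi V,\Pi V)$. This vanishes if $\Gamma\cap\W$ lies on a line through the origin.
\item[(ii)] For $s=0$ and $s=3$,
\[
\int Q_\W(V,V)\cdot(-\Delta)^s\tV\,\mathrm dx=\sum_{\mathcal R}q(p_1,p_2,p_3)|k_3|^{2s}a_{p_1}a_{p_2}a_{p_3}.
\]
\item[(iii)] There is a unit vector $e$ such that $(k_1,k_2,k_3)\in\mathcal K_e$ for every triad in $\mathcal R$.
\end{enumerate}
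\end{lemma}

\begin{proof}
The series converge absolutely by \eqref{eq:anti} and Young's inequality.

If two modes of a triad are slow, so is the third, and the triad is resonant. Consider next a resonant triad with one slow mode $p_0$ and two fast modes $p=(k,\sigma)$ and $p'=(k',\sigma')$. Then $k+k'\in\W$ and $\sigma k+\sigma'k'\in\W$. Hence $(\sigma-\sigma')k\in\W$, which forces $\sigma=\sigma'$ and $|k|=|k'|$.

By \eqref{eq:beltrami} these triads do not contribute to $\Pi Q_\W(V,V)$. This proves the identity in (i). If $\Gamma\cap\W\subset\R\xi$, then $\Pi V=(u,b)$ depends only on $\xi\cdot x$, and $u,b$ are orthogonal to $\xi$. So $u\cdot\nabla$ and $b\cdot\nabla$ annihilate $\Pi V$, and $(\curl b)\times b$ is a gradient. Thus $Q(\Pi V,\Pi V)=0$.

In (ii) the third mode must be fast. The orderings of $p_0,p,p'$ with this property contribute $|k|^{2s}a_{p_0}a_pa_{p'}$ times
\[
\big[q(p_0,p,p')+q(p_0,p',p)\big]+\big[q(p,p_0,p')+q(p',p_0,p)\big].
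\]
The first bracket vanishes by \eqref{eq:anti}. By \eqref{eq:anti} the second equals $-q(p,p',p_0)-q(p',p,p_0)$, which vanishes by \eqref{eq:beltrami}. Only $\mathcal R$ remains.

For (iii), each $k\in\Gamma\setminus\W$ is orthogonal only to a proper subspace of $\W^\perp\neq\{0\}$. Take a unit vector $e\in\W^\perp$ outside these countably many subspaces.
\end{proof}

\section{The limit as $|\Bm|\to\infty$.}\label{sec:limit}

We use the filtering method of S.~Schochet \cite{Schochet} (see \cite{Gallagher} for parabolic systems), in the form of a compactness statement.

\begin{prop}\label{prop:limit}
Let $|\Bm_j|\to\infty$, and let $U^j$ solve \eqref{H} on $[0,T_j]$ with field $\Bm_j$ and force $f^j$. Suppose that $T_j$, $\|U^j(0)\|_3$ and $\sup_{[0,T_j]}\|U^j\|_2$ are bounded, and that $\|f^j\|_{L^\infty(H^2)}\leqslant R$. Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] There is a subspace $\W\subsetneq\R^3$ such that $\xi\cdot\Bm_j$ converges for $\xi\in\W$, and $|\xi\cdot\Bm_j|\to\infty$ for $\xi\notin\W$. We write $\Bm_j=B'_j+B''_j$ with $B'_j\in\W$ and $B''_j\in\W^\perp$, and we set $B'=\lim B_j'$.
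\item[(ii)] $T_j$ converges to some $T_*\geqslant0$. There is a solution $V$ of \eqref{S} on $[0,T_*]$, with $\|g\|_{L^\infty(H^2)}\leqslant R$, such that
\[
\sup_{0\leqslant t\leqslant T_j}\big\|e^{-tL_{B''_j}}U^j(t)-V(\min(t,T_*))\big\|_2\to0 .
\]
\end{enumerate}
In particular $\|V(T_*)\|_2=\lim\|U^j(T_j)\|_2$, and $U^j(0)\rightharpoonup V(0)$ in $H^3$.
\end{prop}

\begin{proof}
For any subsequence, the vectors $\xi$ for which $\xi\cdot\Bm_j$ converges form a proper subspace. Choose a subsequence for which this subspace $\W$ has maximal dimension. If $\xi\notin\W$ and $|\xi\cdot\Bm_j|$ did not tend to infinity, a further extraction would enlarge $\W$. This proves (i). We may also assume that $T_j\to T_*$.

Set $V^j=e^{-tL_{B''_j}}U^j$ and $g^j=e^{-tL_{B''_j}}f^j$. By \eqref{eq:Hs}, $V^j$ is bounded in $L^\infty(0,T_j;H^3)\cap L^2(0,T_j;H^4)$. We have
\[
\partial_tV^j=e^{-tL_{B''_j}}\big(DU^j-Q(U^j,U^j)\big)+L_{B'_j}V^j+g^j,
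\]
and the right-hand side is bounded in $L^\infty(0,T_j;H^1)$. Extend $V^j$ by $V^j(T_j)$ for $t\geqslant T_j$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly in $H^2$ to some $V$, which is constant after $T_*$ and inherits the above bounds. We may assume that $g^j$ converges weakly-$*$ to some $g$.

It remains to pass to the limit in the equation. Test it against a fixed $E_{p_3}$ and integrate over $[0,t]$ with $t<T_*$. By \eqref{eq:eigen} the nonlinear term is
\[
\sum_{p_1,p_2}q(p_1,p_2,p_3)\int_0^te^{it'B''_j\cdot(\sigma_1k_1+\sigma_2k_2+\sigma_3k_3)}\,a^j_{p_1}a^j_{p_2}\,\mathrm dt' .
\]
The series converges uniformly in $j$, by \eqref{eq:anti} and the $H^3$ bound. Each $a^j_p$ converges uniformly in time. The phase is zero on resonant triads, and its frequency tends to infinity on the others. The Riemann--Lebesgue lemma therefore gives $Q_\W(V,V)$ in the limit.

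Similarly, the diffusion couples $(k,\sigma)$ to $(k,\sigma')$ with frequency $(\sigma-\sigma')\,B''_j\cdot k$. This is zero if $k\in\W$ or $\sigma=\sigma'$, and it tends to infinity otherwise. The limit is $D_\W V$.
\end{proof}

\section{Propagation of $H^3$ regularity.}\label{sec:prop}

\subsection{The fast part.}

The fast part obeys an estimate in which the slow part does not appear. The logarithm of Theorem \ref{thm:product} is handled as in H.~Brezis and T.~Gallou\"et \cite{BG}.

\begin{prop}\label{prop:fast}
Let $V$ solve \eqref{S}. Then $\Pi V$ solves \eqref{H} with field $B'$ and force $\Pi g$, and $\tV=V-\Pi V$ satisfies
\begin{align}
\ddt\|\tV\|_0^2+\kappa\|\tV\|_1^2&\leqslant C\|g\|_2^2,\label{eq:fast0}\\
\ddt\|\tV\|_3^2+\kappa\|\tV\|_4^2&\leqslant C\|\tV\|_1^2\,\|\tV\|_3^2\log\big(2+\|\tV\|_3^2\big)+C\|g\|_2^2 .\label{eq:fast3}
\end{align}
The constant does not depend on $\W$ or $B'$.
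\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem:split}(i). By Lemma \ref{lem:split}(ii) and the skew-symmetry of $L_{B'}$, for $s=0,3$,
\[
\frac12\ddt\|\tV\|_s^2+\kappa\|\tV\|_{s+1}^2\leqslant|I_s|+\|g\|_{s-1}\|\tV\|_{s+1},
\qquad I_s=\sum_{\mathcal R}q\,|k_3|^{2s}a_{p_1}a_{p_2}a_{p_3}.
\]
The set $\mathcal R$ is invariant under permutations. So $I_0=0$ by \eqref{eq:anti}, and \eqref{eq:fast0} follows.

Let $v_k$ be the modulus of the $k$-th Fourier coefficient of $\tV$. Lemma \ref{lem:comm} below and Lemma \ref{lem:split}(iii) give
\[
|I_3|\leqslant C\sum_{\mathcal K_e}\big(|k_1|v_{k_1}\big)\big(|k_2|^3v_{k_2}\big)\big(|k_3|^4v_{k_3}\big).
\]
Let $N\geqslant2$. To the terms with $|k_1|\leqslant N$ we apply Theorem \ref{thm:product}, with $J\leqslant CN^3$. To the others we apply Young's inequality and the bound $\sum_{|k|>N}|k|v_k\leqslant CN^{-1/2}\|\tV\|_3$. This yields
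\[
|I_3|\leqslant C\Big(\sqrt{\log N}\,\|\tV\|_1+N^{-1/2}\|\tV\|_3\Big)\|\tV\|_3\|\tV\|_4 .
\]
Take $N=N_0(2+\|\tV\|_3^2)$, with $N_0$ so large that the second term is at most $\frac\kappa8\|\tV\|_4^2$. The Cauchy--Schwarz inequality then gives \eqref{eq:fast3}.
\end{proof}

\subsection{The full solution.}

\begin{cor}\label{cor:bounds}
Suppose that $\Gamma\cap\W$ lies on a line through the origin. Let $V$ solve \eqref{S} on $[0,T]$, $T\leqslant2$, with
\[
\|V(0)\|_0\leqslant E,\qquad\|V(0)\|_3\leqslant\rho,\qquad\|g\|_{L^\infty(H^2)}\leqslant R .
\]
Then $\|V(t)\|_2\leqslant C_1(E,R,\rho)$ for $0\leqslant t\leqslant T$, and $\|V(t)\|_2\leqslant C_2(E,R)$ for $1\leqslant t\leqslant T$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:split}(i) the equation for $\Pi V$ is linear. Hence \eqref{eq:fast0} and \eqref{eq:fast3} hold with $V$ in place of $\tV$. In this proof constants may depend on $E$ and $R$, but not on $\rho$.

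The first inequality bounds $\|V\|_0$ and $\int_0^T\|V\|_1^2$. Put $Y=2+\|V\|_3^2$. The interpolation inequality $\|V\|_3\leqslant\|V\|_0^{1/4}\|V\|_4^{3/4}$ gives $\|V\|_4^2\geqslant cY^{4/3}-C$. Therefore $y=\log Y$ satisfies
\[
y'+ce^{y/3}\leqslant C\|V\|_1^2\,y+C .
\]
The function $z=y\exp\big(-C\int_0^t\|V\|_1^2\big)$ is comparable to $y$, and it satisfies $z'\leqslant C-cz^2$. Hence $z(t)\leqslant z(0)+2C$ and $z(t)\leqslant C(1+t^{-1})$. These are the two bounds.
\end{proof}

\section{Global regularity for strong fields.}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}.}

By \eqref{eq:L2} there is $E=E(R)$ such that $\|U(t)\|_0\leqslant E$ as long as $U$ exists. Let $\rho\geqslant R$ be a number to be chosen below. Let $C_1$ and $C_2$ be given by Corollary \ref{cor:bounds}. We may assume that $\|U_0\|_3\leqslant\rho$ implies $\|U_0\|_2\leqslant C_1$.

We claim that the following holds for $K$ large enough. If $\Bm$ satisfies $(\mathcal T_K)$, $\|U_0\|_0\leqslant E$, $\|U_0\|_3\leqslant\rho$ and $\|f\|_{L^\infty(H^2)}\leqslant R$, then $U$ exists on $[0,2]$ and
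\begin{equation}\label{eq:claim}
\|U(t)\|_2<C_1+1\ \text{ on }[0,2],\qquad\|U(t)\|_2<C_2+1\ \text{ on }[1,2].
\end{equation}

Suppose not, and let $U^j$ be a counterexample for $K=j$. Then $|\Bm_j|\to\infty$. By the continuation criterion of Theorem \ref{thm:local}, there is $T_j\leqslant2$ such that $U^j$ exists and satisfies $\|U^j\|_2\leqslant C_1+1$ on $[0,T_j]$, and such that
\[
\|U^j(T_j)\|_2=C_1+1,\qquad\text{or}\qquad T_j\geqslant1\ \text{ and }\ \|U^j(T_j)\|_2\geqslant C_2+1 .
\]
We may assume that the same alternative holds for all $j$. Apply Proposition \ref{prop:limit}.

The set $\Gamma\cap\W$ lies on a line through the origin. Indeed, suppose that it contains two independent vectors $k,k'$. The homomorphism $z\mapsto(k\cdot z,k'\cdot z)$ from $\mathcal P$ to $(2\pi\mathbb Z)^2$ has a nonzero element $z$ in its kernel. Since $k\cdot\Bm_j$ and $k'\cdot\Bm_j$ are bounded, so is $\operatorname{dist}(\Bm_j,\R z)$. This contradicts $(\mathcal T_j)$ for large $j$.

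Corollary \ref{cor:bounds} therefore applies to the limit $V$. Since $\|V(T_*)\|_2=\lim\|U^j(T_j)\|_2$, both alternatives are impossible. The claim is proved.

The first bound in \eqref{eq:claim} and \eqref{eq:Hs} give $\|U(t)\|_3\leqslant M(R,\rho)$ on $[0,2]$. The second bound and \eqref{eq:Hs} with $s=2$ control $\int_1^2\|U\|_3^2$, and hence $\|U(t_0)\|_3$ for some $t_0\in[1,2]$. Using \eqref{eq:Hs} with $s=3$ on $[t_0,2]$, we get $\|U(2)\|_3\leqslant C_3$. Here $C_3$ depends on $R$ but not on $\rho$.

Choose $\rho=\max(R,C_3)$. Then $U(2)$ and $f(2+\cdot)$ satisfy the hypotheses of the claim again, with the same $K$. Iterating proves the theorem.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:2D}.}

Regard the data as functions on $\T^2\times(\R/2\pi\mathbb Z)$, and take $K$ from Theorem \ref{thm:main}. By uniqueness the solution does not depend on $x_3$, and so it does not depend on $\Bm_3$. The distance from $\Bm$ to the vertical axis is $|\Bm_h|\geqslant K$. Its distance to any other fixed axis tends to infinity with $\Bm_3$. Hence $(\mathcal T_K)$ holds for a suitable choice of $\Bm_3$.\hfill$\Box$

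\subsection{Proof of Theorem \ref{thm:axis}.}

For $\Bm_j=A_je$ with $|A_j|\to\infty$, Proposition \ref{prop:limit} gives $\W=e^\perp$, $\Pi=\Pi_e$, $B'_j=0$ and $g=0$. By Proposition \ref{prop:fast} and uniqueness, for any limit $V$ the function $\Pi V$ is the solution with datum $\Pi_eU_0$.

If (b) holds, apply Proposition \ref{prop:limit} on $[0,T]$ for arbitrary $T$. Then $\Pi V$ exists on $[0,T]$, with an $H^3$ bound independent of $T$. This is (a).

Assume now (a). By \eqref{eq:fast0}, $\int\|\tV\|_1^2\leqslant C\|U_0\|_0^2$. Then \eqref{eq:fast3} and Gronwall's lemma give
\[
\log\big(2+\|\tV(t)\|_3^2\big)\leqslant\log\big(2+\|U_0\|_3^2\big)\,e^{C\|U_0\|_0^2}.
\]
So every limit $V$ is bounded in $H^3$, independently of its interval of definition. By \eqref{eq:L2}, $\|V(t)\|_0\leqslant e^{-ct}\|U_0\|_0$. Interpolation gives $\|V(t)\|_2\leqslant C_4e^{-ct/3}$, where $C_4$ depends on $U_0$.

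Choose $T$ with $C_4e^{-cT/3}\leqslant\varepsilon_0/2$. We argue by contradiction exactly as for \eqref{eq:claim}. For large $|A|$ the solution $U^A$ then exists on $[0,T]$, satisfies $\|U^A\|_2\leqslant C_4+1$ there, and has $\|U^A(T)\|_2\leqslant\varepsilon_0$. Now (b) follows from \eqref{eq:Hs} and the last assertion of Theorem \ref{thm:local}.

It remains to prove the convergence. The difference $Z=V-V'$ of two solutions of \eqref{S} satisfies, by \eqref{eq:anti},
\begin{equation}\label{eq:unique}
\frac12\ddt\|Z\|_0^2+\kappa\|Z\|_1^2\leqslant\Big|\int Q_\W(Z,V')\cdot Z\Big|\leqslant C\|V'\|_3\|Z\|_0\|Z\|_1 .
\end{equation}
Thus \eqref{S} has at most one solution with datum $U_0$. Proposition \ref{prop:limit} now provides a global solution $V$, together with the convergence of the whole family on bounded time intervals. Finally, (b) and \eqref{eq:L2} show that $\|U^A(t)\|_2$ decays exponentially, uniformly in $A$, and so does $\|V(t)\|_2$. The convergence is therefore uniform on $\R_+$.\hfill$\Box$

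\section{The trilinear estimates.}\label{sec:est}

\subsection{A commutator estimate and the local theory.}

\begin{lemma}\label{lem:comm}
Let $\mathcal S$ be a set of triads which is invariant under permutations. Let $s\in\{2,3\}$ and $V=\sum a_pE_p\in H^4$. Then
\[
\Big|\sum_{\mathcal S}q(p_1,p_2,p_3)|k_3|^{2s}a_{p_1}a_{p_2}a_{p_3}\Big|\leqslant C\sum_{\mathcal S}|k_1||k_2|^s|k_3|^{s+1}|a_{p_1}a_{p_2}a_{p_3}| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:anti} we may replace $|k_3|^{2s}$ by $\frac12(|k_3|^{2s}-|k_2|^{2s})$. Since $\big||k_3|-|k_2|\big|\leqslant|k_1|$, the resulting coefficient is at most
\[
C|k_1||k_2||k_3|\max_i|k_i|^{2s-1}.
\]
This expression is symmetric, so we may restrict the sum to $|k_1|\leqslant|k_2|\leqslant|k_3|$ at the cost of a constant. There $|k_3|\leqslant2|k_2|$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Inequality \eqref{eq:L2} follows from \eqref{eq:anti}. Apply Lemma \ref{lem:comm} to the set of all triads. H\"older's inequality in $L^6\times L^3\times L^2$ and the Sobolev embeddings give
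\[
\Big|\int Q(U,U)\cdot(-\Delta)^sU\Big|\leqslant C\|U\|_2\|U\|_{s+1/2}\|U\|_{s+1},\qquad s=2,3 .
\]
Interpolating $\|U\|_{s+1/2}$ between $H^s$ and $H^{s+1}$ yields \eqref{eq:Hs}. The same bound is also at most $C\|U\|_2\|U\|_{s+1}^2$. So for $f=0$ and $\|U_0\|_2$ small, the $H^2$ and $H^3$ norms are nonincreasing.

These estimates hold for the Galerkin approximations, and they give a local solution in $L^\infty(H^3)\cap L^2(H^4)$. It is continuous in $H^3$ because $\partial_tU\in L^2(H^2)$. The continuation criterion follows from \eqref{eq:Hs} with $s=3$. Uniqueness follows from \eqref{eq:unique} with $Q$ in place of $Q_\W$.
\end{proof}

\subsection{The geometry of the resonant set.}

After a rotation we may assume that $e$ is the vertical vector. Write $k=(k_h,\tau)$ with $k_h\in\R^2$, and attach to a root $\sigma$ of \eqref{eq:disp} the frequency $\omega=\sigma\tau$. For $\tau\neq0$, equation \eqref{eq:disp} becomes $H(k,\omega)=0$, where
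\[
H(k,\omega)=\tau^2\omega^2|k|^2-(\tau^2-\omega^2)^2 .
\]
Let $\Sigma=\{(k,\omega)\in\R^4:\ H(k,\omega)=0,\ \tau\neq0\}$. This set is symmetric with respect to the origin, and $\omega\neq0$ on it. Each triple of $\mathcal K_e$ lifts to three points of $\Sigma$ whose sum is zero.

\begin{lemma}\label{lem:rigid}
There are no sets $\mathcal A,\mathcal B\subset\Sigma$, each with more than $8\cdot6^4$ elements, such that $\mathcal A+\mathcal B\subset\Sigma$.
\end{lemma}

\begin{proof}
Suppose that such sets exist. For complex $k$ we write $|k|^2=k\cdot k$.

\emph{Step 1: passage to varieties.} The set
\[
\{y\in\C^4:\ H(y)=0,\ H(x+y)=0\text{ for all }x\in\mathcal A\}
\]
contains $\mathcal B$. By Proposition \ref{prop:bezout} it has an irreducible component $Y$ containing nine points of $\mathcal B$. In the same way,
\[
\{x\in\C^4:\ H(x)=0,\ H(x+y)=0\text{ for all }y\in Y\}
\]
has an irreducible component $X$ containing nine points of $\mathcal A$.

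Write $x=(k_h,\tau,\omega)\in X$ and $y=(m_h,\tau',\omega')\in Y$, and set $m=(m_h,\tau')$. Because of the chosen real points, none of $\tau$, $\omega$, $\tau'$, $\omega'$, $\tau+\tau'$, $\omega+\omega'$ vanishes identically on $X\times Y$. The rational function $\phi=(\omega+\omega')/(\tau+\tau')$ satisfies
\begin{equation}\label{eq:phi}
\phi^2+\phi^{-2}-2=|k+m|^2\quad\text{on }X\times Y .
\end{equation}

\emph{Step 2: $\phi$ is a product.} This is the argument behind Rosenlicht's lemma on the units of a product of varieties. Let $\overline X$ be the normalization of the projective closure of $X$. For $y$ in a nonempty Zariski open subset of $Y$, the function $\phi_y=\phi(\cdot,y)$ is a nonzero rational function on $\overline X$.

By \eqref{eq:phi}, a zero or a pole of $\phi_y$ is a pole of $|k+m|^2$ of twice the order. Hence, along any prime divisor of $\overline X$, the number $|\ord\phi_y|$ is at most the largest order of pole of the three coordinates of $k$. This bound does not depend on $y$, and it is zero for all but finitely many prime divisors.

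So the divisor of $\phi_y$ takes finitely many values. One of them is taken on a Zariski dense subset of $Y$. For $y,y_0$ in this subset the quotient $\phi_y/\phi_{y_0}$ is constant, that is,
\[
\phi(x,y)\,\phi(x_0,y_0)=\phi(x,y_0)\,\phi(x_0,y).
\]
By density this is an identity of rational functions. Thus $\phi=\alpha(x)\beta(y)$ for nonzero rational functions $\alpha$ on $X$ and $\beta$ on $Y$, and
\begin{align}
\omega+\omega'&=\alpha\beta\,(\tau+\tau'),\label{eq:r1}\\
|k+m|^2&=\alpha^2\beta^2+\alpha^{-2}\beta^{-2}-2 .\label{eq:r2}
\end{align}
We now rule out the three possible cases. Recall that a nonconstant rational function is transcendental over $\C$.

\emph{Step 3: $\alpha$ and $\beta$ are both constant.} Then $|k+m|^2$ is constant, so
\[
(k-\tilde k)\cdot(m-\tilde m)=0
\]
for any two points of $X$ and any two points of $Y$. Apply this to the real points. Their wave vectors span affine subspaces of $\R^3$ with orthogonal directions. One of the two families, say that of the $k$, therefore lies on a line. It also lies on a sphere centred at $-m$, so it has at most two elements. Each $k$ carries at most four values of $\omega$. This gives at most eight points instead of nine.

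\emph{Step 4: exactly one of them is constant.} By symmetry we may assume that $\beta=1$ and that $\alpha$ is not constant. Subtracting \eqref{eq:r1} at two points of $Y$ shows that $\tau'$ and $\omega'$ are constant on $Y$. These constants are real and nonzero. It follows that $|m_h|^2$ is constant, and the nine real points of $Y$ give nine distinct points $m_h$ on a circle.

By \eqref{eq:r2}, $k_h\cdot m_h$ does not depend on $y$. The nine points are not collinear, so $k_h=0$ on $X$. With $\sigma=\omega/\tau$ we then have $\tau=\pm(\sigma^{-1}-\sigma)$, with a fixed sign. The function $\sigma$ is not constant, because $X$ is not a point. Equations \eqref{eq:r1} and \eqref{eq:r2} become the following identities between rational functions of $\sigma$:
\[
\alpha=\frac{\sigma\tau+\omega'}{\tau+\tau'},\qquad\alpha^2+\alpha^{-2}-2=|m_h|^2+(\tau+\tau')^2 .
\]
The equation $\tau+\tau'=0$ has two distinct nonzero real roots $\sigma$. By the second identity, $\alpha$ is finite at both. By the first, both roots are then equal to $\omega'/\tau'$. This is a contradiction.

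\emph{Step 5: neither is constant.} Evaluate \eqref{eq:r1} at two generic points of $Y$, at which $\beta$ takes different values. This shows that $\alpha\tau$ and $\omega$ are linear combinations of $1$ and $\alpha$. Likewise $\beta\tau'$ and $\omega'$ are combinations of $1$ and $\beta$. Comparing the coefficients of $1,\alpha,\beta,\alpha\beta$ in \eqref{eq:r1}, we find constants $c_i$ such that
\[
\tau=c_1+\frac{c_2}{\alpha},\qquad\omega=c_3+c_4\alpha,\qquad\tau'=-c_1+\frac{c_4}{\beta},\qquad\omega'=-c_3+c_2\beta .
\]
Since $\tau+\tau'\not\equiv0$, we have $(c_2,c_4)\neq(0,0)$.

Let $\mathcal E$ be the space of functions on $X$ spanned by $1$ and the two coordinates of $k_h$. Its dimension is at most three. Subtracting \eqref{eq:r2} at two generic points $y,y_0$, with $\beta_0=\beta(y_0)$, gives
\[
(\beta^2-\beta_0^2)\,\alpha^2+(\beta^{-2}-\beta_0^{-2})\,\alpha^{-2}-2c_2c_4(\beta^{-1}-\beta_0^{-1})\,\alpha^{-1}\in\mathcal E .
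\]
As $y$ varies, the vectors $(\beta^2-\beta_0^2,\ \beta^{-2}-\beta_0^{-2},\ \beta^{-1}-\beta_0^{-1})$ span $\C^3$. So $\mathcal E$ contains $1$, $\alpha^2$, $\alpha^{-2}$ and $c_2c_4\alpha^{-1}$. Hence $c_2c_4=0$, and $\mathcal E$ is spanned by $1,\alpha^2,\alpha^{-2}$. The analogous statement holds on $Y$.

Exchanging $X$ and $Y$ if necessary, we may assume that $c_4=0$ and $c_2\neq0$. Then $\omega=c_3\neq0$ and $\tau'=-c_1\neq0$. On the one hand, $|k|^2=|k_h|^2+\tau^2$ is a Laurent polynomial in $\alpha$. On the other hand, $H(x)=0$ gives
\[
|k|^2=\frac{\tau^2}{c_3^2}+\frac{c_3^2}{\tau^2}-2,
\]
which has a pole at $\alpha=-c_2/c_1\neq0$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}.}

The four roots of \eqref{eq:disp}, in increasing order, are semialgebraic functions $\sigma^1(k),\dots,\sigma^4(k)$ of $k\neq0$. For $1\leqslant i,j\leqslant4$, let $G_{ij}$ be the set of pairs $(k,m)$ with $\tau\tau'\neq0$ and
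\[
\big(k,\sigma^i(k)\tau\big)+\big(m,\sigma^j(m)\tau'\big)\in\Sigma .
\]
These sixteen sets are semialgebraic and involve no parameter. By Lemma \ref{lem:rigid} they satisfy the hypothesis of Proposition \ref{prop:TY}. Any two vectors of a triple in $\mathcal K_e$ form a pair in some $G_{ij}$, and they determine the third vector.

Let $P_1,P_2,P_3\subset\R^3$ have at most $N_1\leqslant N_2\leqslant N_3$ elements respectively. Cut $P_2$ into at most $2N_2/N_1$ pieces of size at most $N_1$, and apply Proposition \ref{prop:TY} to each piece. We obtain
\begin{equation}\label{eq:count}
\#\big(\mathcal K_e\cap(P_1\times P_2\times P_3)\big)\leqslant CN_1^{1/2}N_2 ,
\end{equation}
with an absolute constant. The same holds for any order of the three factors.

List the nonzero values of $x$ in decreasing order, $x_1^*\geqslant x_2^*\geqslant\dots$, and complete the list by zeros. For $i\geqslant0$ let $X_i$ be the set of points of the support whose rank lies in $[2^i,2^{i+1})$. Put $\tilde x_i=2^{i/2}x^*_{2^i}$. Then
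\[
\#X_i\leqslant2^i,\qquad x\leqslant2^{-i/2}\tilde x_i\ \text{ on }X_i,\qquad\sum_i\tilde x_i^2\leqslant2\|x\|_{\ell^2}^2 .
\]
Moreover $\tilde x_i=0$ for $i>\log_2J$. Define $\tilde y_j$ and $\tilde z_l$ in the same way.

Let $n_1\leqslant n_2\leqslant n_3$ be the increasing rearrangement of $(i,j,l)$. By \eqref{eq:count},
\[
\sum_{\mathcal K_e}x_{k_1}y_{k_2}z_{k_3}\leqslant C\sum_{i,j,l}2^{-(n_1+n_2+n_3)/2}\,2^{n_1/2+n_2}\,\tilde x_i\tilde y_j\tilde z_l=C\sum_{i,j,l}2^{-(n_3-n_2)/2}\,\tilde x_i\tilde y_j\tilde z_l .
\]
Fix one of the six orderings of $(i,j,l)$. The sum over the two largest indices is bounded, by Young's inequality, by a constant times the product of the two corresponding $\ell^2$ norms. The smallest index satisfies $n_1\leqslant i\leqslant\log_2J$. By the Cauchy--Schwarz inequality, the sum over it is at most $C\sqrt{\log J}$ times the remaining $\ell^2$ norm. This proves the theorem.\hfill$\Box$

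\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, \emph{Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models \textbf{4} (2011).
\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. \textbf{48} (1999).
\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. \textbf{305} (1988).
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015).
\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980).
\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, \emph{Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014).
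\bibitem{CW} D. Chae and J. Wolf, \emph{On partial regularity for the 3D nonstationary Hall magnetohydrodynamics equations on the plane}, SIAM J. Math. Anal. \textbf{48} (2016).
\bibitem{DT} R. Danchin and J. Tan, \emph{On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces}, Comm. Partial Differential Equations \textbf{46} (2021).
\bibitem{FHN} J. Fan, S. Huang and G. Nakamura, \emph{Well-posedness for the axisymmetric incompressible viscous Hall-magnetohydrodynamic equations}, Appl. Math. Lett. \textbf{26} (2013).
\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017).
\bibitem{Gallagher} I. Gallagher, \emph{Applications of Schochet's methods to parabolic equations}, J. Math. Pures Appl. \textbf{77} (1998).
\bibitem{Galtier} S. Galtier, \emph{Wave turbulence in incompressible Hall magnetohydrodynamics}, J. Plasma Phys. \textbf{72} (2006).
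\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983).
\bibitem{HK} S. Herr and B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi \textbf{12} (2024).
\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{Wellposedness of the electron MHD without resistivity for large perturbations of the uniform magnetic field}, preprint (2024).
\bibitem{KY} N. Kishimoto and T. Yoneda, \emph{Global solvability of the rotating Navier--Stokes equations with fractional Laplacian in a periodic domain}, Math. Ann. \textbf{372} (2018).
\bibitem{LLS} J. Li, Y. Li and H.-Y. Sun, \emph{Quantitative global regularity for Navier--Stokes equations with odd viscosity on the cubic three-torus}, arXiv:2611.12862.
\bibitem{LYZ} J. Li, Y. Yu and W. Zhu, \emph{A class large solution of the 3D Hall-magnetohydrodynamic equations}, J. Differential Equations \textbf{268} (2020).
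\bibitem{Paicu} M. Paicu, \emph{\'Etude asymptotique pour les fluides anisotropes en rotation rapide dans le cas p\'eriodique}, J. Math. Pures Appl. \textbf{83} (2004).
\bibitem{Schochet} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations \textbf{114} (1994).
\bibitem{Scr} S. Scrobogna, \emph{Highly rotating fluids with vertical stratification for periodic data and vanishing vertical viscosity}, arXiv:1611.09652.
\bibitem{TY} J. Tidor and H.-H. H. Yu, \emph{Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results}, arXiv:2407.20221.
\end{thebibliography}
\end{footnotesize}

\end{document}
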